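\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\bg}{\mathfrak{b}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
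\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[Right multiplications of post-Lie algebra structures]{Right multiplications of post-Lie algebra structures on nilpotent Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study post-Lie algebra structures on pairs of nilpotent Lie algebras whose left multiplications are nilpotent. Der\'e and Origlia asked whether a right multiplication $R_y$ can fail to be nilpotent. It can, and in fact every polynomial with constant term $1$ and no linear term is the restriction of $\det(\1+R_y)$ to a subspace, for a suitable structure. We also show that their nilpotency criterion for completeness in the two-step case has no extension of the same form to step three.
\end{abstract}

\maketitle

\section{Introduction}

This note answers a question of J.~Der\'e and M.~Origlia \cite[Sect.~6]{DO26}. Consider a post-Lie algebra structure on a pair $(\gg,\hg)$ of nilpotent Lie algebras, with all left multiplications $L_x$ nilpotent. Can some right multiplication $R_y$ fail to be nilpotent? We show that it can, and we determine all the possibilities for its nonzero eigenvalues: the only restriction is that their sum is zero. See Corollary~\ref{main_cor}.

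The question comes from geometry. Let $G$ and $H$ be the simply connected Lie groups of real Lie algebras $\gg$ and $\hg$. A post-Lie algebra structure on $(\gg,\hg)$ defines an action of $G$ on $H$ by affine transformations, and the structure is called \emph{complete} if that action is simply transitive. The following was known.
\begin{itemize}
\item For abelian $\hg$ one obtains the left-symmetric algebras. Here completeness is equivalent to the nilpotency of all $R_y$, that is, to the identity $\det(\1+R_y)=1$. If $\gg$ is nilpotent, it is also equivalent to the nilpotency of all $L_x$. See \cite{He79,Ki86,Se92}.
\item For nilpotent $\gg$ and $\hg$, completeness is still equivalent to the nilpotency of all $L_x$; see \cite{BDD09} and \cite{BDV12}.
\item For two-step nilpotent $\hg$, completeness is equivalent to the nilpotency of all $R_y-\frac12\ad_\hg y$. For arbitrary nilpotent $\hg$, it is equivalent to $\det\mu_y=1$ for all $y$, where
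\begin{equation}\label{mu}
\mu_y=\1+R_y+\sum_{l\ge1}\frac{B_l}{l!}(\ad_\hg y)^l
\end{equation}
and $B_1=-\frac12$, $B_2=\frac16,\dots$ are the Bernoulli numbers. Both results are due to Der\'e and Origlia; see \cite[Sect.~1 and Th.~A]{DO26}.
\end{itemize}
Post-Lie algebra structures on pairs of three-dimensional Heisenberg algebras were studied in detail in \cite{BEM18}.

Our main result, Theorem~\ref{main}, says that under the hypotheses of the question, the restriction of $\det(\1+R_y)$ to a subspace can be any polynomial with constant term~$1$ and no linear term. We give two constructions, both based on differentiation in spaces of polynomial functions. In the first, $\hg$ is as close to abelian as possible: its derived algebra has dimension at most one. In the second, the nilpotency steps of $\gg$ and $\hg$ and the nilpotency index of $L_x$ are at most four, whatever the polynomial. The second construction uses a variant of Valiant's representation of polynomials as determinants \cite{Va79}.

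One might hope that the nilpotency of $R_y$ can always be restored by a correction term depending on $\ad_\hg y$, as it can in step two. Proposition~\ref{sharp} shows that no power series in $\ad_\hg y$ achieves this in step three. In particular, the operators \eqref{mu} of a complete structure need not be unipotent. The same proposition gives a non-nilpotent right multiplication in the smallest possible dimension, which is three.

\section{Main results}

\begin{notation}
The following conventions are used throughout.
\begin{itemize}
\item $\KK$ is a field of characteristic zero, and all vector spaces are finite dimensional.
\item Let $\gg=(V,[\cdot,\cdot])$ and $\hg=(V,\{\cdot,\cdot\})$ be Lie algebras on the same space. For a bilinear product on $V$ we write $x\cdot y=L_xy=R_yx$. The product is a \emph{post-Lie algebra structure} on $(\gg,\hg)$ if for all $x,y,w\in V$ we have
\begin{align}
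x\cdot y-y\cdot x&=[x,y]-\{x,y\},\label{P1}\\
L_{[x,y]}&=L_xL_y-L_yL_x,\label{P2}\\
L_x\{y,w\}&=\{L_xy,w\}+\{y,L_xw\}.\label{P3}
\end{align}
If $\hg$ is abelian, the product is called \emph{left-symmetric}.
\item We call a post-Lie algebra structure \emph{unipotent} if $\gg$, $\hg$ and all the operators $L_x$ are nilpotent. Over $\RR$, unipotent structures are complete by the result of \cite{BDD09} recalled above.
\item For a vector space $E$, let $\Pc_d(E)$ be the space of polynomial functions on $E$ of degree at most $d$. The homogeneous component of degree $k$ of a polynomial $f$ is denoted by $f_k$, and $\partial_u$ is the derivative in the direction $u\in E$. Thus
\begin{equation}\label{taylor}
(\partial_u^kf)(0)=k!\,f_k(u).
\end{equation}
\end{itemize}
\qed
\end{notation}

\begin{remark}\label{trace}
Equation \eqref{P1} can be written as $R_y=L_y-\ad_\gg y+\ad_\hg y$. For a unipotent structure the three operators on the right are nilpotent, so $\Tr R_y=0$ for all $y\in V$.
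\qed
\end{remark}

\begin{remark}\label{det}
For linear maps $S\colon U\to W$ and $T\colon W\to U$ one has $\det(\1+ST)=\det(\1+TS)$. Hence, if $N\in\End(W)$ is nilpotent, $w\in W$ and $\xi\in W^*$, then
$$\det(\1+N+\xi(\cdot)w)=1+\xi\bigl((\1+N)^{-1}w\bigr).$$
\qed
\end{remark}

The first lemma is a case of the known passage between left-symmetric products and post-Lie algebra structures with two-step nilpotent $\hg$, in which one shifts the product by half the bracket (compare \cite{BEM18,DO26}). We verify the form that we need.

\begin{lemma}\label{shift}
Let $*$ be a left-symmetric product on $V$ with commutator Lie algebra~$\gg$. Let $\omega$ be an alternating bilinear form on $V$ and let $z\in V$. Assume that
$$\omega(x,z)=0,\qquad x*z=0,\qquad \omega(x*y,w)+\omega(y,x*w)=0$$
for all $x,y,w\in V$. Then $\{x,y\}:=-2\omega(x,y)z$ defines a nilpotent Lie algebra $\hg$ of step at most two, and
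$$x\cdot y:=x*y+\omega(x,y)z$$
is a post-Lie algebra structure on $(\gg,\hg)$.
\end{lemma}

\begin{proof}
All double brackets in $\hg$ vanish because $\omega(\cdot,z)=0$, and \eqref{P1} is immediate. Write $L_x=\Lambda_x+T_x$, where $\Lambda_xw=x*w$ and $T_xw=\omega(x,w)z$. The three hypotheses give, respectively,
$$T_xT_y=0,\qquad \Lambda_xT_y=0,\qquad T_y\Lambda_x=-T_{x*y}.$$
Therefore
$$L_xL_y-L_yL_x=\Lambda_{[x,y]}+T_{x*y}-T_{y*x}=L_{[x,y]},$$
which is \eqref{P2}. Finally, $L_xz=0$ and $\omega(L_xy,w)+\omega(y,L_xw)=0$, so both sides of \eqref{P3} are zero.
\end{proof}

\begin{notation}\label{spaces}
Fix a vector space $E$ and an integer $d\ge2$. Let $\Dc\subseteq\End(\Pc_d(E))$ be the associative algebra without unit generated by the operators $\partial_u$, $u\in E$. It is commutative and nilpotent, and it acts on
$$\Fc:=\Pc_d(E)/\{\text{constants}\}.$$
For $f\in\Fc$ and $e\in\Dc$ put $\langle f,e\rangle:=(ef)(0)$, computed on any representative of $f$. This is well defined since $\Dc$ annihilates the constants, and
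\begin{equation}\label{pairing}
\langle ef,e'\rangle=\langle f,ee'\rangle\qquad(e,e'\in\Dc,\ f\in\Fc).
\end{equation}
Let $V:=\Dc\oplus\Fc\oplus\Fc$. For $x=(e,f,g)$ and $x'=(e',f',g')$ in $V$ define
\begin{align*}
x*x'&:=\bigl(ee',\ e'(f-g)-ef',\ e'g\bigr),\\
\omega(x,x')&:=\langle f,e'\rangle-\langle f',e\rangle.
\end{align*}
Both $\Dc$ and $\Fc$ have dimension $\binom{\dim E+d}{d}-1$.
\qed
\end{notation}

\begin{lemma}\label{first}
For every $\phi\in\Fc$, the product $*$, the form $\omega$ and the vector $z=(0,0,\phi)$ satisfy the hypotheses of Lemma~\ref{shift}. The resulting post-Lie algebra structure has the following properties.
\begin{enumerate}
\item It is unipotent, $\gg$ is metabelian, and $\dim\{\hg,\hg\}\le1$.
\item For every $y=(e',f',g')\in V$ we have
$$\det(\1+R_y)=1+\sum_{k=2}^d(-1)^k(k-1)\langle\phi,(e')^k\rangle.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $x=(e,f,g)$ put $h=f-g$, and use primes in the same way. Identify each element of $\Fc$ with a map $\Dc\to\Fc$, so that $h$ stands for $e''\mapsto e''h$. Then left $*$-multiplication by $x$ has the block matrix
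$$\Lambda_x=\begin{pmatrix} e&0&0\\ h&-e&0\\ g&0&0\end{pmatrix}.$$
Since $\Dc$ is commutative,
$$\Lambda_x\Lambda_{x'}-\Lambda_{x'}\Lambda_x=
\begin{pmatrix}0&0&0\\ 2(e'h-eh')&0&0\\ e'g-eg'&0&0\end{pmatrix}.$$
On the other hand,
\begin{equation}\label{bracket}
[x,x']:=x*x'-x'*x=\bigl(0,\ 2(e'h-eh')+(e'g-eg'),\ e'g-eg'\bigr).
\end{equation}
Thus $\Lambda_{[x,x']}=\Lambda_x\Lambda_{x'}-\Lambda_{x'}\Lambda_x$. In the coordinates $(e,h,g)$, formula \eqref{bracket} is the bracket of the semidirect product of the abelian Lie algebras $\Dc$ and $\Fc\oplus\Fc$, where $e$ acts by $(-2e,-e)$. Hence $*$ is left-symmetric, and $\gg$ is nilpotent and metabelian.

Neither $x*x'$ nor $\omega(x,x')$ depends on $g'$, so $x*z=0$ and $\omega(x,z)=0$. By \eqref{pairing},
$$\omega(x*x',x'')=\langle h,e'e''\rangle-\langle f',ee''\rangle-\langle f'',ee'\rangle.$$
This is symmetric in $x'$ and $x''$, which gives the last hypothesis of Lemma~\ref{shift}.

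The post-Lie product is
\begin{equation}\label{product}
x\cdot x'=\Bigl(ee',\ e'(f-g)-ef',\ e'g+\bigl(\langle f,e'\rangle-\langle f',e\rangle\bigr)\phi\Bigr).
\end{equation}
So $L_x$ is block lower triangular with diagonal blocks $e,-e,0$, and is therefore nilpotent. Since $\{\hg,\hg\}\subseteq\KK z$, Assertion (1) follows.

Now fix $y=(e',f',g')$. By \eqref{product}, the subspace $\Fc\oplus\Fc$ is invariant under $R_y$, and the induced operator on the quotient $\Dc$ is the nilpotent operator of multiplication by~$e'$. On $\Fc\oplus\Fc$ we have $R_y=N+\xi(\cdot)(0,\phi)$, where
$$N(f,g)=(e'f-e'g,\ e'g),\qquad \xi(f,g)=\langle f,e'\rangle.$$
The operator $N$ is nilpotent, and
$$(\1+N)^{-1}(0,\phi)=\bigl(e'(\1+e')^{-2}\phi,\ (\1+e')^{-1}\phi\bigr).$$
Remark~\ref{det} and \eqref{pairing} now give
$$\det(\1+R_y)=1+\bigl\langle\phi,(e')^2(\1+e')^{-2}\bigr\rangle.$$
Assertion (2) follows from $t^2(1+t)^{-2}=\sum_{k\ge2}(-1)^k(k-1)t^k$ and $(e')^{d+1}=0$.
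\end{proof}

In this construction the nilpotency step of $\gg$ grows with $d$. The next two lemmas provide a construction with bounds that depend neither on $d$ nor on $\dim E$. We use the standard post-Lie product associated with a decomposition of a Lie algebra into two subalgebras (\cite{BGN10,BDV12}).

\begin{lemma}\label{dilation}
Let $\Ac,\Bc\subseteq\End(W)$ be associative subalgebras with $\Ac^3=\Bc^2=\{0\}$. There exists a unipotent post-Lie algebra structure on a pair $(\gg,\hg)$ whose underlying space contains $\Ac\times\Bc$, such that:
\begin{enumerate}
\item $\gg$ has step at most three, $\hg$ has step at most four, and every $L_x$ is an inner derivation of $\hg$;
\item $\det(\1+R_{(a,b)})=\det(\1+a+b)$ for all $a\in\Ac$ and $b\in\Bc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U:=(\KK\1+\Ac)\otimes W$. The Lie algebra $\tg:=\Ac\times\Bc$, with the componentwise commutator, acts on $U$ by
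$$D_{a,b}(c\otimes w)=ac\otimes w+c\otimes bw.$$
The actions of $\Ac$ and $\Bc$ commute. Hence any product of four operators of the form $D_{a,b}$ vanishes, since each of its terms contains three factors from $\Ac$ or two from~$\Bc$. As $\tg$ has step at most two, the semidirect product $\hg:=\tg\ltimes U$, with $U$ abelian, has step at most four.

Define $\pi\colon U\to W$ and $\iota\colon W\to U$ by $\pi(c\otimes w)=cw$ and $\iota(w)=\1\otimes w$. Then
\begin{equation}\label{intertwine}
\pi\iota=\1,\qquad \pi D_{a,0}=a\pi,\qquad D_{0,b}\,\iota=\iota b.
\end{equation}
It follows that
$$\ag:=\Ac\ltimes\Ker\pi\qquad\text{and}\qquad\bg:=\Bc\ltimes\iota(W)$$
are subalgebras of $\hg$, of steps at most three and two respectively, and that $\hg=\ag\oplus\bg$ as a vector space. Write $x=x_\ag+x_\bg$ accordingly, and set
$$x\cdot y:=-\{x_\bg,y\},\qquad [x,y]:=\{x_\ag,y_\ag\}-\{x_\bg,y_\bg\}.$$
The new bracket defines a Lie algebra $\gg\cong\ag\times\bg$. Expanding $\{x,y\}$ gives \eqref{P1}. Both sides of \eqref{P2} equal $\ad_\hg\{x_\bg,y_\bg\}$. Finally $L_x=-\ad_\hg x_\bg$ is a nilpotent derivation of $\hg$. So the structure is unipotent and Assertion (1) holds.

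Let $y=(a,b)$, so that $R_yx=\{y,x_\bg\}$. This operator preserves $U$ and induces the nilpotent map $(a',b')\mapsto(0,bb'-b'b)$ on $\hg/U$. Its restriction to $U$ is $D_{a,b}\iota\pi$. By Remark~\ref{det} and \eqref{intertwine},
$$\det(\1+R_y)=\det(\1+\pi D_{a,b}\iota)=\det(\1+a+b),$$
as required.
\end{proof}

\begin{lemma}\label{pencil}
Let $P=1+P_2+\cdots+P_d$ be a polynomial function on $E$, where $d\ge2$, and let $W=\Pc_{d-1}(E)$. There exist associative subalgebras $\Ac,\Bc\subseteq\End(W)$ with $\Ac^3=\Bc^2=\{0\}$, and an injective linear map $E\to\Ac\times\Bc$, $u\mapsto(a(u),b(u))$, such that
$$\det(\1+a(u)+b(u))=P(u)\qquad(u\in E).$$
\end{lemma}

\begin{proof}
Put $Q=\sum_{k=2}^d(-1)^{k-1}P_k/k!$ and define $M(u)\in\End(W)$ by
$$M(u)f=\partial_uf+f(0)\,\partial_uQ.$$
The map $M$ is linear. It is injective, since $M(u)f=f(u)$ for linear functions $f$. By Remark~\ref{det} and \eqref{taylor},
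$$\det(\1+M(u))=1+\sum_{k\ge1}(-1)^{k-1}(\partial_u^kQ)(0)=P(u).$$

Write $W=W_0\oplus W_1\oplus W_2$, where $W_0$ consists of the constants, $W_1$ of the even polynomials vanishing at $0$, and $W_2$ of the odd polynomials. Define
\begin{align*}
\Ac&=\{a\in\End(W)\mid aW_0\subseteq W_1\oplus W_2,\ aW_1\subseteq W_2,\ aW_2=0\},\\
\Bc&=\{b\in\End(W)\mid b(W_0\oplus W_1)=0,\ bW_2\subseteq W_0\oplus W_1\}.
\end{align*}
These are associative algebras with $\Ac^3=\Bc^2=\{0\}$. Since $\partial_uQ$ vanishes at $0$ and $\partial_u$ changes parity, we have
$$M(u)W_0\subseteq W_1\oplus W_2,\qquad M(u)W_1\subseteq W_2,\qquad M(u)W_2\subseteq W_0\oplus W_1.$$
Let $a(u)$ agree with $M(u)$ on $W_0\oplus W_1$ and vanish on $W_2$, and let $b(u)=M(u)-a(u)$. Then $a(u)\in\Ac$ and $b(u)\in\Bc$, and the lemma follows.
\end{proof}

We can now describe the polynomials that arise from right multiplications. Recall that for abelian $\hg$ only the constant polynomial $1$ occurs.

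\begin{theorem}\label{main}
Let $d\ge2$ and $P\in\Pc_d(E)$. The following assertions are equivalent.
\begin{enumerate}
\item $P(0)=1$ and the linear part of $P$ is zero.
\item There exist a unipotent post-Lie algebra structure on a pair $(\gg,\hg)$ and an injective linear map $j\colon E\to\hg$ such that
$$\det(\1+R_{j(u)})=P(u)\qquad(u\in E).$$
\item Assertion \emph{(2)} holds with $\gg$ metabelian, $\dim\{\hg,\hg\}\le1$, and
$$\dim\hg=3\binom{\dim E+d}{d}-3.$$
\item Assertion \emph{(2)} holds with $\gg$ of step at most three, $\hg$ of step at most four, and every $L_x$ an inner derivation of $\hg$, so that $L_x^4=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each of (3) and (4) implies (2). If (2) holds, then $P(0)=1$ and the linear part of $P$ is $u\mapsto\Tr R_{j(u)}$, which vanishes by Remark~\ref{trace}. Thus (2) implies (1).

Assume (1). Apply Lemma~\ref{first} to the class in $\Fc$ of
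$$\phi=\sum_{k=2}^d\frac{(-1)^k}{(k-1)\,k!}\,P_k,$$
and put $j(u)=(\partial_u,0,0)$. By \eqref{taylor} we have $(-1)^k(k-1)\langle\phi,\partial_u^k\rangle=P_k(u)$ for $2\le k\le d$. Hence $\det(\1+R_{j(u)})=P(u)$, and (3) holds. To obtain (4), apply Lemma~\ref{dilation} to the algebras given by Lemma~\ref{pencil} and put $j(u)=(a(u),b(u))$.
\end{proof}

\begin{corollary}\label{main_cor}
Let $\chi\in\KK[T]$ be monic of degree $d\ge2$. Then $T^m\chi(T)$ is, for some $m\ge0$, the characteristic polynomial of a right multiplication in a unipotent post-Lie algebra structure if and only if the roots of $\chi$, counted with multiplicity, have sum zero. In that case one can take $m=2d$ and $\dim\{\hg,\hg\}\le1$.

In particular, there are post-Lie algebra structures on pairs of nilpotent Lie algebras in which every left multiplication is nilpotent but some right multiplication is not.
\end{corollary}

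\begin{proof}
The condition is necessary by Remark~\ref{trace}. If it holds, then $P(t)=(-t)^d\chi(-1/t)$ has constant term $1$ and no linear term. Theorem~\ref{main}(3) with $E=\KK$ gives a structure of dimension $3d$ in which $y=j(1)$ satisfies $\det(\1+tR_y)=P(t)$. Therefore
$$\det(T\1-R_y)=T^{3d}P(-1/T)=T^{2d}\chi(T).$$
For the last assertion take $\chi(T)=T^2-1$.
\end{proof}

The final statement locates the dimension at which the nilpotency of $R_y$ first fails, and the step at which it can no longer be restored by a correction term.

\begin{proposition}\label{sharp}
The following assertions hold.
\begin{enumerate}
\item The smallest dimension of a unipotent post-Lie algebra structure with a non-nilpotent right multiplication is three.
\item There is a real unipotent post-Lie algebra structure of dimension seven, with $\gg$ and $\hg$ of step three, with the following property: for every $\psi\in\RR[[t]]$, there exists $y$ such that $R_y+\psi(\ad_\hg y)$ is not nilpotent.
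\end{enumerate}
\end{proposition}

\begin{proof}
Both examples have the following form. Let $D,C,\rho\in\End(U)$ and put $N=D+C-\rho$. Suppose that $D$, $C$ and $N$ are nilpotent, and that
\begin{equation}\label{riccati}
CD=DC,\qquad \rho N=C\rho.
\end{equation}
On $\KK X\oplus U$ let $\hg$ and $\gg$ be the nilpotent Lie algebras in which $U$ is an abelian ideal and $\{X,v\}=Dv$, $[X,v]=Nv$. For $v,w\in U$ define
$$X\cdot X=0,\qquad X\cdot v=Cv,\qquad v\cdot X=\rho v,\qquad v\cdot w=0.$$
Equation \eqref{P1} holds by the definition of $N$. The only nontrivial case of \eqref{P2} is $L_{[X,v]}X=L_XL_vX$, which says that $\rho N=C\rho$. The only nontrivial case of \eqref{P3} says that $CD=DC$. Each $L_x$ has its range in $U$ and acts on $U$ as a multiple of $C$, so it is nilpotent. We thus have a unipotent structure with $R_X|_U=\rho$.

(1) Let $U$ have the basis $v_0,v_1$, and put
$$Dv_0=2v_1,\quad Dv_1=0,\quad C=-\tfrac12D,\quad \rho v_0=v_1,\quad \rho v_1=v_0.$$
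Then $Nv_0=0$ and $Nv_1=-v_0$. Both $\rho N$ and $C\rho$ send $v_0$ to $0$ and $v_1$ to $-v_1$, so \eqref{riccati} holds. The operator $R_X$ has the eigenvalues $0,1,-1$. In dimension at most two, nilpotent Lie algebras are abelian, so $R_y=L_y$ by \eqref{P1}.

(2) Choose $c\in\CC$ with $3c^2+3c+1=0$. Let $U=\CC v_0\oplus\CC v_1\oplus\CC v_2$, regarded as a real vector space, and define $\CC$-linear maps by $C=cD$ and
\begin{alignat*}{3}
Dv_0&=v_1,&\qquad Dv_1&=v_2,&\qquad Dv_2&=0,\\
\rho v_0&=-cv_1,&\qquad \rho v_1&=(1+c)v_2,&\qquad \rho v_2&=v_0.
\end{alignat*}
Then $Nv_0=(1+2c)v_1$, $Nv_1=0$ and $Nv_2=-v_0$, so $N^3=0\ne N^2$. Since $(1+2c)(1+c)=-c^2$, both $\rho N$ and $C\rho$ send $v_0,v_1,v_2$ to $-c^2v_2,\ 0,\ cv_1$ respectively. Hence \eqref{riccati} holds. For $s\in\RR$ we have
\begin{equation}\label{cube}
(\rho-sD)^3=(-c-s)(1+c-s)\1=\bigl((s-\tfrac12)^2+\tfrac1{12}\bigr)\1.
\end{equation}

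Suppose that $R_y+\psi(\ad_\hg y)$ is nilpotent for all $y$. Taking $y=0$ shows that $\psi(0)=0$. Write $\psi(t)=-st+s't^2+\cdots$ and take $y=tX$. Restricting to $U$ and dividing by $t$, we get $(\rho-sD+ts'D^2)^6=0$ for all real $t\ne0$, and hence also for $t=0$. This contradicts \eqref{cube}.
\end{proof}

\begin{remark}
In the first example of Proposition~\ref{sharp}, both $\gg$ and $\hg$ are Heisenberg algebras. It therefore belongs to the class studied in \cite{BEM18}, and we do not claim that this particular product is new.

In the second example, the operator \eqref{mu} for $y=X$ restricts on $U$ to $\1+S$, where $S=\rho-\frac12D+\frac1{12}D^2$. The characteristic polynomial of $S$ over $\CC$ is $T^3-\frac1{12}T-\frac1{12}$. Thus $\det\mu_X=1$, in agreement with \cite[Th.~A]{DO26}, although $\mu_X$ is not unipotent.
\qed
\end{remark}

\begin{thebibliography}{BDV12}

\bibitem[BGN10]{BGN10}
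C.~Bai, L.~Guo, X.~Ni,
\emph{Nonabelian generalized Lax pairs, the classical Yang--Baxter equation and PostLie algebras}.
Comm. Math. Phys. \textbf{297} (2010), 553--596.

\bibitem[BDD09]{BDD09}
D.~Burde, K.~Dekimpe, S.~Deschamps,
\emph{Affine actions on nilpotent Lie groups}.
Forum Math. \textbf{21} (2009), 921--934.

\bibitem[BDV12]{BDV12}
D.~Burde, K.~Dekimpe, K.~Vercammen,
\emph{Affine actions on Lie groups and post-Lie algebra structures}.
Linear Algebra Appl. \textbf{437} (2012), 1250--1263.

\bibitem[BEM18]{BEM18}
D.~Burde, C.~Ender, W.~A.~Moens,
\emph{Post-Lie algebra structures for nilpotent Lie algebras}.
Internat. J. Algebra Comput. \textbf{28} (2018), 915--933.

\bibitem[DO26]{DO26}
J.~Der\'e, M.~Origlia,
\emph{Complete post-Lie algebra structures for general $c$-step nilpotent Lie algebras}.
Preprint, arXiv:2612.06089 (2026).

\bibitem[He79]{He79}
J.~Helmstetter,
\emph{Radical d'une alg\`ebre sym\'etrique \`a gauche}.
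Ann. Inst. Fourier \textbf{29} (1979), no.~4, 17--35.

\bibitem[Ki86]{Ki86}
H.~Kim,
\emph{Complete left-invariant affine structures on nilpotent Lie groups}.
J. Differential Geom. \textbf{24} (1986), 373--394.

\bibitem[Se92]{Se92}
D.~Segal,
\emph{The structure of complete left-symmetric algebras}.
Math. Ann. \textbf{293} (1992), 569--578.

\bibitem[Va79]{Va79}
L.~G.~Valiant,
\emph{Completeness classes in algebra}.
In: Proc. 11th ACM Symposium on Theory of Computing, 1979, pp.~249--261.

\end{thebibliography}

\end{document}
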